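\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Vv}{\mathcal{V}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Globally generated vector bundles on threefolds]{Globally generated vector bundles of rank $2$\\ on threefolds with cyclic Picard group}
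\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every smooth projective threefold with Picard group $\ZZ$ and for every $c_1$, we determine the second Chern classes of the globally generated vector bundles of rank $2$, outside two intervals of lengths $O(c_1^{5/3})$ and $O(c_1^{3/2})$. Both exponents are optimal on each such threefold. We also answer a question of Ballico, Huh and Malaspina: the moduli spaces $\mathfrak M(3,8)$ and $\mathfrak M(3,9)$ on a smooth quadric threefold are reducible.
\end{abstract}

\maketitle

\section{Introduction}

A first step in classifying globally generated vector bundles is to find their Chern classes. For rank two on $\PP^2$ this was done by Ellia \cite{E}, who found gaps near both ends of the range $0\le c_2\le c_1^2$. In dimension three the published classifications concern small values of $c_1$. For projective spaces see \cite{SU,ACM}, and \cite{CE} for rank two with $c_1\le 5$. On a smooth quadric threefold $Q$, Ballico, Huh and Malaspina treated rank two with $c_1\le 3$ in \cite{BHM} and higher rank with $c_1\le2$ in \cite{BHM2}.

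Let $X$ be any smooth complex projective threefold with $\Pic(X)=\ZZ h$, $h$ ample, and put $\delta=h^3$. This includes all smooth complete intersection threefolds and all Fano threefolds of Picard number one. We study the problem on $X$ with no restriction on $c_1$. We regard $c_1$ as an integer and write $c_2$ for the degree $c_2\cdot h$. A pair $(c_1,c_2)$ is \emph{admissible} if it comes from some algebraic vector bundle of rank $2$ on $X$. For a globally generated bundle the positivity of the Chern and Segre classes gives
$$0\le c_2\le \delta c_1^2/2 .$$
Our main result is the following.

\begin{theorem}\label{mt}
There is a constant $C$, depending only on $X$, such that the following hold for every $c_1\ge1$.
\begin{enumerate}
\item If $(c_1,c_2)$ is admissible and
$$Cc_1^{5/3}\le c_2\le \delta c_1^2/2-Cc_1^{3/2},$$
then there is an indecomposable globally generated vector bundle of rank $2$ on $X$ with these Chern classes.
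\item If a globally generated bundle of rank $2$ has $c_2<\delta c_1^2/4$, then there is an integer $0\le s<c_1/2$ with
$$0\le c_2-\delta s(c_1-s)\le \delta s^3/c_1 .$$
\item If a globally generated bundle of rank $2$ has $c_2=\delta c_1^2/2-e$, then there is an integer $i\ge0$ with
$$|e-i\,\delta c_1/8|\le C(1+e/c_1)^2 .$$
\end{enumerate}
Neither of the exponents $5/3$ and $3/2$ in (1) can be lowered, for any $X$.
\end{theorem}

On $Q$ admissibility is a parity condition, so we obtain:

\begin{corollary}\label{cq}
Let $c_1\ge1$ and $Cc_1^{5/3}\le c_2\le c_1^2-Cc_1^{3/2}$. There is an indecomposable globally generated bundle of rank $2$ on $Q$ with Chern classes $(c_1,c_2)$ if and only if $(c_1+1)c_2$ is even.
\end{corollary}

Let $\mathfrak M(c_1,c_2)$ be the moduli space of stable bundles of rank $2$ on $Q$. The question left open in \cite{BHM} has a negative answer.

\begin{theorem}\label{red}
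The spaces $\mathfrak M(3,8)$ and $\mathfrak M(3,9)$ are reducible.
\end{theorem}

The bundles in (1) come from two known constructions: monads of the kind studied by Ein \cite{Ein}, and primitive multiple curves \cite{BF} like those behind the four-generated bundles of \cite{KPR}. Part (2) starts from the destabilizing section, as in \cite{E}.

The main work is in (3). On a surface the two ends of the range are exchanged by passing to the dual of the kernel of $\Oo^{\oplus 4}\to\Ee$. On a threefold five sections are needed and this symmetry is lost. We show that when $e$ is small the five sections satisfy a linear or a quadratic relation with coefficients of small degree. The proof uses the Cayley--Bacharach property, as in the study of degrees of irrationality \cite{BDELU}, and multiplier ideals, following an idea of \cite{EV}. It also uses a differentiation in the spirit of the Grauert--M\"ulich theorem, and B.~Segre's theorem on varieties with many lines.

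In Sect.~2 we fix notation. Sect.~3 and 4 contain the constructions and the proofs of (1) and (2). In Sect.~5 we find the relation among the five sections, and in Sect.~6 we deduce (3). Theorem \ref{red} is proved in Sect.~7, and the last section gives a splitting criterion on quadrics of higher dimension. We do not obtain the exact list of gaps inside the two exceptional intervals, and $C$ is not made explicit. We also leave open the following.

\smallskip
\noindent{\bf Question:} Does (3) remain true for nef vector bundles?

\section{Preliminaries}

Write $\Oo=\Oo_X$ and $\omega_X=\Oo(\kappa)$. Fix $r\ge1$ such that $\Oo(t)$ is very ample and has no higher cohomology for all $t\ge r$. The constants in $O(\cdot)$ depend only on $X$.

A \emph{form} of degree $t$ is a section of $\Oo(t)$. A fixed twist of the Atiyah bundle of $\Oo(1)$ is globally generated, and its sections act as derivations on the ring of forms. So on the zero set of $i$ forms of degree $t$, the locus where their differentials are dependent is cut out by forms of degree $it+O(1)$. We call these the \emph{Jacobian minors}.

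For a bundle $\Ee$ of rank $2$ put
$$\Delta(\Ee)=4c_2/\delta-c_1^2 .$$
The pair $(c_1 \bmod 2,\Delta)$ is the \emph{type} of $\Ee$. It is invariant under twists and determines $(c_1,c_2)$ up to twist. Decomposable bundles have $\Delta\le0$.

Two types are \emph{congruent} if they have the same parity and their values of $\Delta$ differ by a multiple of $8r^2$. For fixed $c_1$ this is congruence of $c_2$ modulo
$$\mu:=2\delta r^2 .$$
There are finitely many congruence classes. A type is \emph{good} if it is congruent to the type of a bundle.

We use the Serre correspondence in the following form \cite{A}. If $Z\subset X$ is a locally complete intersection curve with $\det\Nn_Z\cong\Oo_Z(n)$, and $n>0$ or $n\le -r$, then there is a bundle $\Vv$ with
\begin{equation}\label{serre}
0\to\Oo\to\Vv\to\Ii_Z(n)\to0,\qquad c_2(\Vv)=\deg Z .
\end{equation}
If $t\ge r$ and $\Ii_Z(n+t)$ is globally generated, so is $\Vv(t)$.

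Segre's theorem (\cite{S}, see also \cite{R}) says that an irreducible projective threefold covered by an irreducible family of lines of dimension at least $3$ is a linear space, a quadric, or a one-parameter family of planes.

\begin{lemma}\label{segre}
Let $Y\subset\PP^4$ be an integral hypersurface which is neither a hyperplane nor a smooth quadric. Then the planes in $Y$ form a family of dimension at most $1$. If $\Lambda$ is an irreducible family of lines in $Y$ of dimension at least $3$, each line of $\Lambda$ lies in one of these planes.
\end{lemma}

\begin{proof}
At a general $y\in Y$ the second fundamental form is nonzero, and the lines of $Y$ through $y$ lie on the conic it defines. So finitely many planes of $Y$ pass through $y$, which gives the first claim.

A surface contains at most a two-dimensional family of lines. Hence $\Lambda$ covers $Y$, and its lines through $y$ form a family all of whose components have positive dimension. If the conic were smooth, no plane of $Y$ would pass through $y$, and $Y$ would be a smooth quadric by Segre's theorem. So each of these components is a pencil and fills a plane. Thus the general line of $\Lambda$ lies in a plane of $Y$, and this is a closed condition.
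\end{proof}

\section{Rank two globally generated bundles with $\Delta>0$}

\begin{lemma}\label{linear}
There is a constant $B$ such that every good type with $\Delta\ge B$ is the type of a globally generated bundle with $r\le c_1=O(\Delta)$.
\end{lemma}

\begin{proof}
It is enough to treat one congruence class. Fix a globally generated bundle in it with first Chern class $c_0\ge3r$, and let $C_0$ be the zero locus of a general section. Add to $C_0$ a number $u$ of general complete intersection curves of types $(r,c_0-r)$ and $(2r,c_0-2r)$. The resulting disjoint union $Z$ has $\det\Nn_Z\cong\Oo_Z(c_0)$. Its ideal is a product of $u+1$ ideals, so $\Ii_Z((u+1)c_0)$ is globally generated.

The greatest common divisor of the two degrees $\delta r(c_0-r)$ and $2\delta r(c_0-2r)$ divides $\mu$. Hence $\deg Z-\deg C_0$ can be any large multiple of $\mu$. Now apply \eqref{serre} and twist by $uc_0$.
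\end{proof}

\begin{lemma}\label{reduction}
Let $\Vv,\Vv'$ be globally generated bundles of rank $2$ with first Chern classes $v,v'\ge r$. Let $n\equiv v\equiv v'\pmod 2$ and $n\ge\max(v,v')+2r$. Then there is a globally generated bundle $\Ee$ of rank $2$ with
$$c_1(\Ee)=n+v+v',\qquad \Delta(\Ee)=n^2+\Delta(\Vv)+\Delta(\Vv').$$
\end{lemma}

\begin{proof}
The bundle $\Ff=\Vv(\frac{n-v}2)\oplus\Vv'(\frac{n-v'}2)$ is globally generated and has a symplectic form with values in $\Oo(n)$. A general section $s$ vanishes nowhere and gives a monad
$$0\to\Oo\to\Ff\to\Oo(n)\to0$$
with cohomology $\Ee_0=s^\perp/s$. We have $c_1(\Ee_0)=n$, and $c_2(\Ee_0)$ is the sum of the second Chern classes of the two summands of $\Ff$. This gives the value of $\Delta$.

Contraction with $\Ff\to\Oo(n)$ maps $\wedge^2\Ff$ onto $s^\perp(n)$. So for $w=(v+v')/2$ the bundle $\Ee=\Ee_0(w)$ is a quotient of
$$(\wedge^2\Ff)(w-n)=\Oo(w)^{\oplus2}\oplus(\Vv\otimes\Vv'),$$
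which is globally generated.
\end{proof}

\begin{proposition}\label{pos}
Every good type with $\Delta$ sufficiently large is the type of a globally generated bundle with $c_1\le\sqrt\Delta+O(\Delta^{1/4})$.
\end{proposition}

\begin{proof}
Let $\epsilon\in\{0,1\}$ be the parity. Among the integers which are at least $r$ and congruent to $\epsilon$ modulo $4r^2$, let $n$ be the least with $n^2\ge\Delta$, and let $v$ be the least with $v^2\ge n^2-\Delta+B$. Then $n=\sqrt\Delta+O(1)$ and $v=O(\Delta^{1/4})$.

The number $\Delta'=\Delta-n^2+v^2$ satisfies $B\le\Delta'=O(\Delta^{1/4})$ and $\Delta'\equiv\Delta \pmod{8r^2}$. Take $\Vv'$ of type $(\epsilon,\Delta')$ from Lemma \ref{linear}, take $\Vv=\Oo\oplus\Oo(v)$, and apply Lemma \ref{reduction}.
\end{proof}

\section{Rank two globally generated bundles with $\Delta\le0$}

\begin{lemma}\label{multiple}
Let $\Vv$ be globally generated of rank $2$ with Chern classes $(v,y)$, $y>0$, and let $m\ge1$, $k\ge r$. The zero locus of a general section of $\Vv$ supports a locally complete intersection curve $Z$ with
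$$\deg Z=my,\qquad \det\Nn_Z\cong\Oo_Z(v-(m-1)k),$$
such that $\Ii_Z(mv+k+r)$ is globally generated.
\end{lemma}

\begin{proof}
Let $s$ be the section and $C_0$ its zero locus, a smooth curve. A general $f\in H^0(\Vv(k))$ has no zero on $C_0$. Put $\Ii_Z=\Ii_{C_0}^m+(s\wedge f)$. The claim on global generation follows because $\Ii_{C_0}(v)$ is a quotient of $\Vv$.

Near $C_0$ the surface $S=\{s\wedge f=0\}$ is smooth. On it we have $s=gf$, where $g$ is a section of $\Oo_S(-k)$ defined near $C_0$, with divisor $C_0$. Thus $Z$ is the divisor $mC_0$ on $S$, and $\det\Nn_Z\cong\Oo_Z(v+k)\otimes\Oo_Z(-mk)$.
\end{proof}

\begin{proposition}\label{neg}
Every good type with $\Delta\le0$ is the type of an indecomposable globally generated bundle with $c_1\le\sqrt{|\Delta|}+O(|\Delta|^{1/3}+1)$.
\end{proposition}

\begin{proof}
Let $K$ be a large constant, and let $m$ be the least integer with $m\equiv1\pmod{2\mu}$ and $m\ge K(|\Delta|^{1/6}+1)$. Put $A=100\mu$ and $y_0=\frac38\delta A^2m^2$. Let $n$ be the least positive integer of the given parity such that
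$$d:=\delta(\Delta+n^2)/4\ge(2m+1)y_0 .$$
The pair of integers $(-n,d)$ has the given type. We have $n=\sqrt{|\Delta|}+O(m^{3/2})$ and
$$d-(2m+1)y_0=O(n)=O(m^3/K^{3/2}),$$
with constants independent of $K$.

Choose integers $v,v'\in[Am,1.02Am]$ and $y'=y_0+O(m)$ with
\begin{gather*}
v\equiv-n \pmod{m-1},\qquad v'\equiv-n\pmod m,\qquad v'\equiv0\pmod{2\mu},\\
y'\equiv d\pmod m,\qquad y'\equiv0\pmod\mu .
\end{gather*}
Define the integer $y$ by $d=my+(m+1)y'$. Then $y\equiv d\pmod\mu$. So the type of $(v,y)$ is congruent to the given one, and the type of $(v',y')$ is congruent to that of $\Oo^{\oplus2}$.

For $K$ large, $y/y_0$ and $y'/y_0$ lie in $[0.99,1.01]$, so both pairs satisfy $0.4\le\Delta/c_1^2\le0.6$. Fix such a $K$, large enough to apply Proposition \ref{pos}. After a twist we get globally generated bundles with Chern classes exactly $(v,y)$ and $(v',y')$.

Apply Lemma \ref{multiple} to the first with multiplicity $m$ and $k=(n+v)/(m-1)$, and to the second with multiplicity $m+1$ and $k=(n+v')/m$. For general sections the two curves are disjoint. Their union $Z$ has degree $d$ and $\det\Nn_Z\cong\Oo_Z(-n)$, and $\Ii_Z(s)$ is globally generated for some $s=O(m^2)$. The bundle $\Vv$ given by \eqref{serre} has the required type, and $\Vv(n+s)$ is globally generated with $c_1=n+2s$. Finally $\Vv$ is indecomposable, since $c_1(\Vv)<0$ and it has a section vanishing on a curve.
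\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}(1)]
If $\Delta>0$, the hypothesis gives $\sqrt\Delta\le c_1-(2C/\delta)c_1^{1/2}$. If $\Delta\le0$, it gives $\sqrt{|\Delta|}\le c_1-(2C/\delta)c_1^{2/3}$. Only finitely many admissible types are not covered by Propositions \ref{pos} and \ref{neg}. They have $\Delta>0$, and we fix a globally generated bundle of each. So for $C$ large there is an indecomposable globally generated bundle of the required type with first Chern class at most $c_1-2r$. We twist it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cq}]
The parity condition is necessary by Riemann--Roch. Conversely, twist the pair to $(-n,d)$ with $n\gg0$. Then $d\ge2$, and $d$ is even if $n$ is even. Lemma \ref{multiple}, applied to the spinor bundle $\Sigma$ with Chern classes $(1,1)$, gives double lines with $\det\Nn\cong\Oo(-n)$, and also such triple lines if $n$ is odd. A disjoint union of them has degree $d$, so the pair is admissible.
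\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}(2)]
By the Bogomolov inequality the bundle $\Ee$ is unstable. Hence there is a sequence
\begin{equation}\label{destab}
0\to\Oo(c_1-s)\to\Ee\to\Ii_Z(s)\to0
\end{equation}
with $s<c_1/2$, where $Z$ is empty or a locally complete intersection curve. The sheaf $\Ii_Z(s)$ is globally generated, so $s\ge0$. Moreover $c_2=\delta s(c_1-s)+\deg Z$.

Blow up $Z$. The exceptional divisor is $D=\PP(\Ee|_Z)$, and the nef class $H=sh-D$ restricts to its tautological class. Therefore
\[
c_1\deg Z=DH^2=s\,hH^2-H^3\le\delta s^3 .\qedhere
\]
\end{proof}

\section{A relation among five sections}

In this section and the next, $\Ee$ is globally generated of rank $2$ with $c_1=c$ and $c_2=\delta c^2/2-e$. Put $b=1+e/c$. Statement (3) is trivial if $c$ is bounded or $b>\sqrt c$. So we assume that $c$ is large and $b\le\sqrt c$.

Five general sections generate $\Ee$ and give
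$$0\to\Ee^\vee\to\Oo^{\oplus5}\to\Gg\to0,$$
where $c_1(\Gg)=c$, $c_2(\Gg)=\delta c^2/2+e$ and $c_3(\Gg)=2ce$. Let $L_x\subset\PP^4$ be the line defined by the fibre $\Ee^\vee_x$.

\begin{proposition}\label{relation}
There is an integral hypersurface $\mathcal Y=\{\Theta=0\}\subset X\times\PP^4$ of bidegree $(a_0,m)$, with $a_0=O(b)$ and $m=O(1)$, such that for general $x\in X$ the fibre $Y_x$ is integral and contains $L_x$.
\end{proposition}

Fix an integer $j=O(b)$ with $j\ge100b$ and $j\ge r+|\kappa|$. Let $P=H^0(\Oo(j))^{\oplus5}$, let $F$ be the function field of $P$, and let $p$ be the generic element. It has no zero on $X_F$. A bar denotes the image in $\Gg(j)$.

The incidence variety $\{(p,x):\bar p(x)=0\}$ is a vector bundle over $X$. Hence the zero scheme of $\bar p$ is one reduced closed point $z\in X_F$, lying over the generic point of $X$. Its degree is
\begin{equation}\label{N}
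N=c_3(\Gg(j))=2ce+j(\delta c^2/2+e)+\delta j^2c+\delta j^3 .
\end{equation}
In particular $\delta jc^2/2\le N=O(bc^2)$.

We work over $F$. Let $I$ be the ideal of forms vanishing at $z$. Let $B_t$ be the zero set of the forms in $I$ of degree at most $t$, and $\mathfrak a_t$ the ideal sheaf they generate. Let $\rho(t)$ be the rank of the restriction of forms of degree $t$ to $z$.

The residue theorem \cite{GH} for $\bar p$ gives a linear relation among the values of the forms of degree $\ell:=\kappa+c+3j$ at the $N$ geometric points of $z$, and all its coefficients are nonzero. Thus
\begin{equation}\label{CB}
\rho(\ell)<N,\qquad \rho(t)+\rho(\ell-t)\le N\quad\text{for all }t .
\end{equation}

\begin{lemma}\label{isolated}
The point $z$ is not isolated in $B_{c/4}$.
\end{lemma}

\begin{proof}
Otherwise $z$ is an isolated point of the zero set of the multiplier ideal $\Jj=\Jj(\mathfrak a_{c/4}^3)$. Nadel vanishing \cite[\S9.4]{L} gives $H^1(\Jj(\ell))=0$. Hence $\rho(\ell)=N$, contradicting \eqref{CB}.
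\end{proof}

\begin{lemma}\label{adjunction}
Suppose that $z$ is a smooth point of a complete intersection curve $W$ of type $(t_1,t_2)$. If the component $\Gamma$ of $W$ through $z$ has degree $d$, then $N\ge(c-t_1-t_2)d$.
\end{lemma}

\begin{proof}
Put $k=c+3j-t_1-t_2$ and assume $kd>N$. On the normalization $\tilde\Gamma$, the sections of $\omega_{\tilde\Gamma}(k)$ surject onto the fibre at $z$. The trace map sends them to sections of $\omega_W(k)=\Oo_W(\ell)$, and it is an isomorphism near $z$. These sections lift to $X_F$, by the Koszul complex and Kodaira vanishing. Again $\rho(\ell)=N$, a contradiction.
\end{proof}

Each $\Psi\in P$ defines a derivation $\partial_\Psi$ of $F$, which acts on the coefficients of forms. Let $x$ be a geometric point of $z$. The map $d\bar p:T_xX\to\Gg(j)_x$ is invertible. Differentiating the equations $\bar p(x)=0$ and $\Phi(x)=0$, we get
\begin{equation}\label{star}
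(\partial_\Psi\Phi)(x)=d\Phi\bigl((d\bar p)^{-1}\bar\Psi(x)\bigr)\qquad\text{for }\Phi\in I .
\end{equation}

\begin{lemma}\label{spread}
Let $T\subset X_F$ be integral of codimension $i\in\{1,2\}$, with $z\in T$. Let $\Phi_1,\dots,\Phi_i$ be forms of degree $t$ generating its ideal at its generic point. Assume $T\subset B_{t+j}$.
\begin{enumerate}
\item There are covectors $\varphi_k\in H^0(\Oo_T(t-j))^{\oplus5}$ such that, on $T$, we have $\varphi_k\cdot p=0$ and $\partial_\Psi\Phi_k=\varphi_k\cdot\Psi$ for all $\Psi\in P$.
\item There is an integral $\mathcal T\subset X\times\PP^4$ of codimension $i$, containing every $\{x\}\times L_x$, such that $T=\{x:(x,[p(x)])\in\mathcal T\}$ as schemes. At the generic point of $T$, the embedded tangent space of the fibre $\mathcal T_x$ at $[p(x)]$ is $\{\varphi_1=\dots=\varphi_i=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_5$ be the standard basis and let $\psi,\psi'\in H^0(\Oo(j))$. By \eqref{star}, the forms
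$$\psi'\,\partial_{\psi e_l}\Phi_k-\psi\,\partial_{\psi'e_l}\Phi_k\qquad\text{and}\qquad\sum_l p_l\,\partial_{\psi e_l}\Phi_k$$
belong to $I$. They have degree $t+j$, so they vanish on $T$. Hence the quotients $\partial_{\psi e_l}\Phi_k/\psi$ glue on $T$. They are the components of $\varphi_k$, and (1) follows.

Let $U\subset P\times X$ be the open set where $p(x)\ne0$, and let $\mathbf T$ be the closure of $T$ in $U$. The map $\ev:U\to X\times\PP^4$, $(p,x)\mapsto(x,[p(x)])$, is smooth with irreducible fibres. The tangent vectors to its fibres are the $(\Psi,0)$ with $\Psi(x)\in\CC p(x)$. By (1) they are tangent to $\mathbf T$ at a general point. So the closure $\mathcal T$ of $\ev(\mathbf T)$ has codimension $i$, and $\mathbf T$ equals the integral scheme $\ev^{-1}(\mathcal T)$. Since $z\in T$, the variety $\mathcal T$ contains the lines $L_x$. The description of the tangent space follows from (1).
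\end{proof}

From now on, $v,v'$ is a local frame of $\Ee^\vee(j)$ at a geometric point $x$ of $z$, with $v(x)=p(x)$, and $\mathfrak m$ is the maximal ideal of $x$.

\begin{lemma}\label{double}
Let $\Gamma\subset X_F$ be an integral curve of degree $d$ through $z$. Let $\varphi\in H^0(\Oo_\Gamma(t-j))^{\oplus5}$ satisfy $\varphi\cdot v\in\mathfrak m^2$ and $\varphi\cdot v'\in\mathfrak m$ on $\Gamma$. Then either $\varphi$ vanishes on $\Ee^\vee|_\Gamma$, or $2N\mult_z\Gamma\le(c+t)d$.
\end{lemma}

\begin{proof}
The covectors $\varphi'=p_ke_l^*-p_le_k^*$ span the annihilator of $p$. So their restrictions to $\Ee^\vee$ generate $\Ee(j)$ outside $z$. If $\varphi|_{\Ee^\vee}\neq0$, then for one of them $\varphi|_{\Ee^\vee}\wedge\varphi'|_{\Ee^\vee}$ is a nonzero section of $\Oo_\Gamma(c+t)$. Since $\varphi'\cdot v=\varphi'\cdot(v-p)\in\mathfrak m$, this section lies in $\mathfrak m^2$. Counting its zeros gives the inequality.
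\end{proof}

\begin{lemma}\label{planes}
Let $f:X'\to X$ be a generically finite map from a smooth projective threefold. Let $\Rr$ be a locally free quotient of $f^*\Gg$ of rank $2$, and put $D=c_1(\Rr)$. Then $h^2D>0$ and $hD^2\ge\frac c2\,h^2D$.
\end{lemma}

\begin{proof}
We have $f^*c_2(\Gg)=c\,hD-\sigma$, where $\sigma=D^2-c_2(\Rr)$. The class $\sigma$ is effective because $\Rr$ is globally generated. By the projection formula, $f^*c_2(\Gg)$ has the same intersection numbers with divisors as $\lambda h^2$, where $\lambda=c^2/2+e/\delta$. Intersect with the nef classes $h$ and $D$.
\end{proof}

\begin{lemma}\label{nocurve}
The set $B_{c/100}$ has dimension at least $2$ at $z$.
\end{lemma}

\begin{proof}
Assume not. By Lemma \ref{isolated}, there is an integral curve $\Gamma\subset B_{c/4}$ through $z$ which is a component of $B_{c/100}$. Let $d$ be its degree.

Let $\gamma\le2$ be the log canonical threshold of $\mathfrak a_{c/100}$ at the generic point of $\Gamma$. There the ideal $\Jj(\mathfrak a_{c/100}^\gamma)$ equals $\Ii_\Gamma$. By Nadel vanishing and Castelnuovo--Mumford regularity, it is globally generated in degree $c/50+O(1)$. So two forms $\Phi_1,\Phi_2$ of some degree $t\le c/40$ generate $\Ii_\Gamma$ at the generic point. We may divide them by their common factor.

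One of their Jacobian minors does not vanish on $\Gamma$. Its degree is less than $c/4$, so it does not vanish at $z$ either. Hence Lemma \ref{adjunction} applies and gives
\begin{equation}\label{large}
N\ge0.95\,cd .
\end{equation}

Take $\varphi_1,\varphi_2$ and $\mathcal T$ from Lemma \ref{spread}. By \eqref{star}, the covector $\varphi_k(x)$ kills $\Ee^\vee_x$ and induces $d\Phi_k\circ(d\bar p)^{-1}$ on $\Gg_x$. Thus $\varphi_k\cdot v'\in\mathfrak m$. The derivative along $\Gamma$ of $\varphi_k\cdot v=-\varphi_k\cdot(p-v)$ at $x$ is $-d\Phi_k|_{T_x\Gamma}=0$, so $\varphi_k\cdot v\in\mathfrak m^2$. By Lemma \ref{double} and \eqref{large}, both $\varphi_k$ vanish on $\Ee^\vee|_\Gamma$.

So for general $x\in X$, the general tangent planes of the surface $\mathcal T_x$ contain $L_x$. The projection from $L_x$ is then constant on each component, and $\mathcal T_x$ is a union of planes through $L_x$.

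Let $X'$ be a resolution of the closure of the set of pairs $(x,\Pi)$, with $x$ general and $\Pi$ one of these planes. Let $q$ be its degree over $X$. The planes define a quotient $\Rr$ as in Lemma \ref{planes}. The family of planes over $X'$ maps birationally onto $\mathcal T$. Hence the zero locus of $p$ in $\Rr(j)$ is an integral curve mapping birationally onto $\Gamma$, and
$$d=h\,c_2(\Rr(j))=h\,(c_2(\Rr)+jhD+j^2h^2)\ge j\,h^2D .$$
Using $(ch-D)c_2(\Rr)=2qce$ and Lemma \ref{planes}, we get
\begin{align*}
qN&=((c+j)h-D)\,c_2(\Rr(j))\\
&=jd+2qce+j(c\,h^2D-hD^2)+j^2(q\delta c-h^2D)\\
&\le(j+c/2)d+q(2ce+\delta cj^2).
\end{align*}
Since $j\ge100b$ and $c$ is large, $2ce+\delta cj^2\le0.05N$. Therefore $N\le0.6\,cd$, contradicting \eqref{large}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{relation}]
Put $t=\lfloor c/100\rfloor$. Since $h^0(\Oo(t))>N$, we have $B_t\ne X_F$. By Lemma \ref{nocurve}, the set $B_t$ contains an integral surface $S=\{\Phi=0\}$ through $z$. Let $a=\deg\Phi$. The forms in $I$ of degree at most $t$ are the multiples of $\Phi$, so
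$$h^0(\Oo(t))-h^0(\Oo(t-a))\le N=O(bc^2).$$
Riemann--Roch gives $a=O(b)$. Now Lemma \ref{spread} applies to $S$ and gives $\mathcal Y$. We have $a=a_0+mj$, whence $a_0=O(b)$ and $m=O(1)$.

Some Jacobian minor of $\Phi$ is not a multiple of $\Phi$, so $S$ is smooth at $z$. Thus $\mathcal Y$ is smooth at a general point of $\bigcup_x\{x\}\times L_x$. This union is smooth over $X$, so $\mathcal Y\to X$ is smooth at that point too. Hence for general $x$ the line $L_x$ lies on exactly one component of the reduced hypersurface $Y_x$. The monodromy fixes this component and is transitive on the set of components, so $Y_x$ is irreducible.
\end{proof}

\section{Case $c_2$ close to $\delta c_1^2/2$}

We keep $\Theta$, $a_0$ and $m$ from Proposition \ref{relation}. Let $\mathcal H$ be the space of hypersurfaces of degree $m$ in $\PP^4$.

\begin{lemma}\label{height}
Let $i\in\{2,3\}$, and let $W\subset\mathcal H\times\PP^n$ be a constructible set whose fibres $W_Y$ have dimension less than $i$. There is a constant $M$, depending only on $W$, with the following property. Let $f:X'\to X$ be as in Lemma \ref{planes}. Let $g:X'\to\PP^n$ be a morphism with $g(x')\in W_{Y_{f(x')}}$ for general $x'$, and put $D=g^*\Oo(1)$. Then
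$$h^{3-i}D^i\le Ma_0\,h^{4-i}D^{i-1}.$$
\end{lemma}

\begin{proof}
Over the generic point of any subvariety of $\mathcal H$, choose a cycle of dimension $i-1$ whose support contains the fibre of $W$. Take its Chow form and clear denominators. By Noetherian induction we get finitely many polynomials $\Xi(Y;H_1,\dots,H_i)$, homogeneous of degree at most $M$ in $Y$. For each $Y$, one of them is the Chow form of a cycle of dimension $i-1$ whose support contains $W_Y$.

Take the $\Xi$ which works for the general $Y_x$, and take general hyperplanes $H_1,\dots,H_i$. Then $\xi(x)=\Xi(\Theta(x,\cdot);H_1,\dots,H_i)$ is a form on $X$ of degree at most $Ma_0$. Put $V=g^{-1}(H_1\cap\dots\cap H_{i-1})$. By Bertini's theorem, $V$ and $V\cap g^{-1}(H_i)$ are reduced of the expected dimension, and all their components meet any prescribed dense open subset of $X'$. So $f^*\xi$ vanishes on $V\cap g^{-1}(H_i)$.

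On the other hand, $i-1$ general hyperplanes through a point cut a cycle of dimension $i-1$ in a finite set, which a general $H_i$ avoids. So $f^*\xi$ vanishes on no component of $V$. Compare the two divisors on $V$ and intersect with $h^{3-i}$.
\end{proof}

\begin{proposition}\label{quadratic}
For general $x$, the hypersurface $Y_x$ is a hyperplane or a smooth quadric.
\end{proposition}

\begin{proof}
Since $m$ is bounded, the constants $M$ below are $O(1)$, and $Ma_0<c/2$.

First let $W_Y$ be the set of points at which the variety of lines of $Y$ has dimension at most $2$, in its Pl\"ucker embedding. If $L_x\in W_{Y_x}$ for general $x$, Lemma \ref{height} with $i=3$ and $D=ch$ gives $c\le Ma_0$, which is false. So $L_x$ moves in a family of lines of $Y_x$ of dimension at least $3$.

Assume that the statement fails. By Lemma \ref{segre}, the line $L_x$ lies in a plane of $Y_x$. We choose such a plane algebraically over a generically finite cover $X'$ of $X$. This gives a quotient $\Rr$ of the pull-back of $\Gg$, whose determinant $D$ is the Pl\"ucker class. Now let $W_Y$ be the variety of planes of $Y$ when it has dimension at most $1$, and empty otherwise. Lemma \ref{height} with $i=2$ gives $hD^2\le Ma_0\,h^2D$. This contradicts Lemma \ref{planes}.
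\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}(3)]
We treat the two cases of Proposition \ref{quadratic}.

\quad(a) Let $m=1$. Then $\Theta$ is a map $\Gg\to\Oo(a_0)$ which is surjective in codimension one. On a resolution of its image, $\Gg$ surjects onto a nef line bundle $A=a_0h-D$, with $D$ effective and exceptional. Hence $c_3(\Gg(-A))=0$, that is,
$$2ce=a_0(\delta c^2/2+e)-c\,hA^2+A^3 .$$
Since $0\le hA^2\le\delta a_0^2$ and $0\le A^3\le\delta a_0^3$, we get $e=a_0\delta c/4+O(b^2)$.

\quad(b) Let $m=2$. We view $\Theta$ as a symmetric bilinear form on $\Oo^{\oplus5}$, generically nondegenerate, for which $\Ee^\vee$ is isotropic. Choose $j=O(b)$ again, now also with $j\ge100a_0$. Put
$$\Phi=\Theta(p,p),\qquad a=\deg\Phi=a_0+2j,\qquad\varphi=\Theta(p,\cdot).$$
The form $\Phi\in I$ is irreducible, because $\ev^{-1}(\mathcal Y)$ is integral. At a geometric point of $z$ we have
\begin{equation}\label{tangent}
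\Phi-2\varphi\cdot v=\Theta(p-v,p-v)\in\mathfrak m^2,\qquad\varphi\cdot v'\in\mathfrak m .
\end{equation}
We bound $N$ from both sides.

Consider the section $(\varphi|_{\Ee^\vee},\Phi)$ of the globally generated bundle $\Ee(a_0+j)\oplus\Oo(a)$. It vanishes at $x$ when $p(x)$ and $\Ee_x^\vee$ span an isotropic subspace. Near $z$ the form $\Theta$ is nondegenerate, so this means $p(x)\in\Ee^\vee_x$. Thus $z$ is an isolated zero, and its multiplicity is at least $2$ by \eqref{tangent}. Deforming to a general section, we get
\begin{equation}\label{upper}
2N\le a\,c_2(\Ee(a_0+j))\le\delta ac^2/2+O(b^2c).
\end{equation}

Next we claim that every $\Phi'\in I$ of degree $t<(c-3a)/2$ is a multiple of $\Phi$. If not, $W=\{\Phi=\Phi'=0\}$ is a curve through $z$ of degree $\delta at<1.01\,\delta jc$. Let $\Gamma$ be an integral component of $W$ through $z$, of degree $d$. Since $z$ is an isolated zero of the section above, $\varphi$ does not vanish on $\Ee^\vee|_\Gamma$. By \eqref{tangent} and Lemma \ref{double},
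$$2N\mult_z\Gamma\le(c+a)d,\qquad\text{so}\qquad d\ge0.99\,\delta jc\,\mult_z\Gamma .$$
Summing over these components with their multiplicities in $W$, we find $\mult_zW=1$. Since $W$ is Cohen--Macaulay, it is smooth at $z$. Now Lemma \ref{adjunction} gives
$$2(c-a-t)d\le2N\le(c+a)d .$$
This says $t\ge(c-3a)/2$, and the claim is proved.

Let $t$ be the largest integer less than $(c-3a)/2$. Then $\ell-2t\ge r$, so $\rho(\ell-t)\ge\rho(t)$. By \eqref{CB}, the claim and Riemann--Roch,
$$N\ge2\rho(t)=2\bigl(h^0(\Oo(t))-h^0(\Oo(t-a))\bigr)\ge\delta ac^2/4-O(b^2c).$$
With \eqref{upper} this gives $N=\delta(a_0+2j)c^2/4+O(b^2c)$. By \eqref{N} we also have $N=2ce+\delta jc^2/2+O(b^2c)$. Hence $e=a_0\delta c/8+O(b^2)$.
\end{proof}

\begin{proof}[Proof that the exponents are optimal]
Let $c_1$ be large and put $s=\lfloor c_1^{2/3}/2\rfloor$. By (2), no value of $c_2$ occurs strictly between $\delta s(c_1-s)+\delta c_1/8$ and $\delta(s+1)(c_1-s-1)$. This interval has length at least $\delta c_1/2$, and its endpoints are of order $c_1^{5/3}$.

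Next fix a small $\eta>0$. For $e\le\eta c_1^{3/2}$ the error term in (3) is less than $\delta c_1/32$. So there is an interval of missing values of $e$, of length $\delta c_1/16$, inside $[\frac12\eta c_1^{3/2},\eta c_1^{3/2}]$.

Both intervals contain values with $c_2\equiv0\pmod\mu$. Their types are congruent to that of $\Oo\oplus\Oo(c_1)$. So they are admissible, by Propositions \ref{pos} and \ref{neg}.
\end{proof}

\section{Case $(c_1,c_2)=(3,8)$ and $(3,9)$ on $Q$}

\begin{proof}[Proof of Theorem \ref{red}]
We normalize the bundles to $c_1=-1$. By \cite[Sect.~5 and 6]{BHM}, the two moduli spaces have smooth points at which their dimensions are $18$ and $24$, and both contain bundles $\Ff$ with $H^1(\Ff(-1))=0$. So it is enough to show that the closed subsets where $H^1(\Ff(-1))\ne0$ have dimension at least $18$ and $24$.

Let $\Bb$ be respectively
$$\Oo^{\oplus2}\oplus\Oo(-1)^{\oplus2}\qquad\text{or}\qquad\Oo\oplus\Oo(-1)\oplus\Sigma(-1),$$
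with its symplectic form with values in $\Oo(-1)$. A general $s\in H^0(\Bb(2))$ gives a monad
$$0\to\Oo(-2)\to\Bb\to\Oo(1)\to0$$
with cohomology $\Ff_s$. As in Lemma \ref{reduction}, we have $\Delta(\Ff_s)=7$ or $9$. So $\Ff_s(2)$ has Chern classes $(3,8)$ or $(3,9)$. The map $H^0(\Bb)\to H^0(\Oo(1))$ is injective, so $\Ff_s$ is stable. Since $H^0(\Bb(-1))=0$, we have $h^1(\Ff_s(-1))=1$.

The bundle $\Bb$ has no intermediate cohomology, and there are no nonzero maps $\Bb\to\Oo(-2)$ or $\Oo(1)\to\Bb$. By \cite[Ch.~II, Lemma 4.1.3]{OSS}, an isomorphism $\Ff_s\cong\Ff_{s'}$ lifts uniquely to the monads. Any isomorphism of rank $2$ bundles preserves their symplectic forms up to a scalar, and by uniqueness so does the lift. Thus $s$ and $s'$ lie in one orbit of the conformal symplectic group of $\Bb$.

This group has dimension $1+h^0((S^2\Bb)(1))$, which is $20$ or $11$. On the other hand $h^0(\Bb(2))$ is $38$ or $35$. So the bundles $\Ff_s$ form families of dimension at least $18$ and $24$.
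\end{proof}

\section{On higher dimensional quadrics}

Let $Q_n$ be a smooth quadric of dimension $n\ge5$, and write $c_2$ for the degree $c_2\cdot h^{n-2}$. The argument for Theorem \ref{mt}(2) becomes stronger as $n$ grows.

\begin{theorem}
A globally generated vector bundle of rank $2$ on $Q_n$ with $c_2\le\frac12c_1^{2-2/n}$ is a direct sum of line bundles.
\end{theorem}

\begin{proof}
We may assume $c_1>0$. Then $2c_2<c_1^2$, so the bundle $\Ee$ is unstable and fits into \eqref{destab} with $Z$ of codimension $2$. If $Z$ is empty, the sequence splits. Assume $Z\neq\emptyset$.

The Chern roots of $\Ee$ are $\alpha h$ and $\beta h$, with real $\alpha\ge c_1/2$ and $\beta\ge0$. With the notation of the proof of Theorem \ref{mt}(2),
$$(c_1/2)^{n-2}\le\deg Z\sum_{i=0}^{n-2}\alpha^i\beta^{n-2-i}=DH^{n-1}\le s\,hH^{n-1}\le2s^n .$$
Hence $s>\frac12c_1^{1-2/n}$. Then $c_2>2s(c_1-s)>sc_1>\frac12c_1^{2-2/n}$, a contradiction.
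\end{proof}

\end{document}
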